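# Sharp bounds for all reciprocal sums of Aharonov–Bohm eigenvalues on surfaces, with or without holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among simply connected surfaces of given area and curvature at most $\kappa$, the geodesic disc with central pole maximizes the first Aharonov–Bohm Neumann eigenvalue (Michetti–Provenzano–Savo). It also minimizes $1/\mu_1+1/\mu_2$ (Chen–Yang). We prove that it uniquely minimizes $1/\mu_1+\dots+1/\mu_n$ for every $n$, and therefore minimizes the spectral zeta function. We also allow holes, with no size restriction if $\kappa\le0$ and under an area condition if $\kappa>0$. For topological spheres with two poles we find the optimal bound for every $n$ and every area. The method further gives an explicit remainder in the plane, and the Szegő–Bandle inequality for multiply connected domains in variable curvature.

## 1. Introduction

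Let $X$ be a Riemannian surface, with its boundary and poles removed, and let $A$ be a closed real $1$-form on $X$. The magnetic Neumann Laplacian is defined by the form
$$Q(u)=\int_X|du-iuA|^2,\qquad H^1_A=\{u\in L^2\cap H^1_{\rm loc}:Q(u)<\infty\}.$$
Adding an exact form to $A$ does not change the spectrum. The flux of $A$ around a loop is $\frac1{2\pi}\oint A$.

Except in Theorem 5, we fix a flux $\nu\notin\mathbb Z$. In the settings below the spectrum is then a sequence $0<\mu_1\le\mu_2\le\dots\to\infty$, which depends on $\nu$ only through $\operatorname{dist}(\nu,\mathbb Z)$; see [CPS, MPS]. Put
$$S_n(X)=\frac1{\mu_1}+\dots+\frac1{\mu_n}.$$

### Previous results

Colbois, Provenzano and Savo [CPS] proved that the centred disc maximizes $\mu_1$ among domains of given area in $\mathbb R^2$, in $\mathbb H^2$, and in a hemisphere centred at the pole.

Michetti, Provenzano and Savo [MPS] proved this for simply connected surfaces with Gaussian curvature $K\le1$ and area at most $4\pi$. For larger areas, and for topological spheres with two poles, they bounded $\mu_1$ by its value on the round sphere with antipodal poles.

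The strongest result known to me is due to Chen and Yang [CY], who extended these three theorems of [MPS] from $S_1$ to $S_2$.

### New results

Let $D$ be a smooth Riemannian surface, diffeomorphic to a closed disc, with $K\le\kappa$ for some $\kappa\in\mathbb R$. Let $B_0,\dots,B_N$, with $N\ge0$, be disjoint subsets of its interior. Here $B_1,\dots,B_N$ are smoothly bounded closed topological discs, and $B_0$ is either such a disc or a point (the pole). Set
$$\Omega=\operatorname{int}D\setminus(B_0\cup\dots\cup B_N),\qquad M=|\Omega|,\qquad b=|B_0|.$$
The potential $A$ is smooth and closed on $D\setminus B_0$, with flux $\nu$ around $B_0$. We assume
$$\kappa|D|<4\pi\ \text{ if }N=0,\qquad \kappa\,(b+M+|D|)\le4\pi\ \text{ if }N\ge1.\tag{1}$$
This holds automatically when $\kappa\le0$.

In the simply connected space form of curvature $\kappa$, let $\Omega^\star$ be the region between concentric geodesic discs of areas $b$ and $b+M$, with flux $\nu$. For $b=0$ this is the geodesic disc with central pole.

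**Theorem 1.** *Assume (1). For every $n\ge1$,*
$$S_n(\Omega)\ge S_n(\Omega^\star).$$
*Equality holds for some $n$ if and only if $N=0$ and $\Omega$ is isometric to $\Omega^\star$.*

The main theorems of [MPS] and [CY] on discs concern $N=b=0$, with $n=1$ and $n=2$ respectively. Theorem 1 covers bounded smooth domains of any connectivity in the plane, and in any Cartan–Hadamard surface. On the unit sphere it covers any smooth domain $\Omega$ that contains one pole, provided the other pole lies in a complementary component of area at least $|\Omega|$.

For the next theorem normalize $\kappa=1$. Let $\mathbf S$ be the unit sphere with antipodal poles. Its eigenvalues are $(|m-\nu|+j)(|m-\nu|+j+1)$, for $m\in\mathbb Z$ and $j\ge0$ [MPS, Appendix A]. Define $\Sigma_M$ as follows.

- For $4\pi\le M<8\pi$, it consists of two spherical caps of area $M/2$, glued along their boundaries, with poles at their centres.
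- For $M\ge8\pi$, it is the disjoint union of two copies of $\mathbf S$.

**Theorem 2.** *Let $n\ge1$.*

*(a) If $N=b=0$, $K\le1$ and $M\ge4\pi$, then $S_n(\Omega)>S_n(\mathbf S)$.*

*(b) Let $\Sigma$ be a smooth Riemannian $2$-sphere with $K\le1$ and area $M$ (so $M\ge4\pi$), with two poles of fluxes $\pm\nu$. Then $S_n(\Sigma)\ge S_n(\Sigma_M)$, with equality only for $\Sigma=\mathbf S$.*

*In both parts the bound is the infimum over the stated class, for every fixed $n$ and $M$.*

For $4\pi<M<8\pi$, part (b) strictly improves [MPS] and [CY] already for $n=1,2$; see the end of Section 5.

**Corollary 3.** *In Theorems 1 and 2, let $\mu_k^\star$ be the eigenvalues of the comparison surface. For every $n$ and every convex nondecreasing $\Phi$ on $(0,\infty)$,*
$$\sum_{k\le n}\Phi(1/\mu_k)\ge\sum_{k\le n}\Phi(1/\mu_k^\star).$$
*In particular, $\sum_{k\ge1}\mu_k^{-s}\ge\sum_{k\ge1}(\mu_k^\star)^{-s}$ for all $s>1$.*

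**Theorem 4.** *Let $D\subset\mathbb R^2$ and $N=b=0$. Let $R$ be the conformal radius of $D$ at the pole. For all $n\ge1$ and all $\nu\notin\mathbb Z$,*
$$S_n(\Omega)\ge S_n(\Omega^\star)+\frac{M-\pi R^2}{105\pi}.$$

Our last result concerns the ordinary Neumann eigenvalues $0=\mu_1<\mu_2\le\mu_3\le\cdots$.

**Theorem 5.** *Let $\Omega=\operatorname{int}D\setminus(B_1\cup\dots\cup B_N)$, with $N\ge1$, $K\le\kappa$ on $D$, and $\kappa(|\Omega|+|D|)\le4\pi$. Let $\Omega^\star$ be the geodesic disc of curvature $\kappa$ and area $|\Omega|$. Then, for $A=0$,*
$$\frac1{\mu_2(\Omega)}+\frac1{\mu_3(\Omega)}>\frac2{\mu_2(\Omega^\star)}.$$

For simply connected surfaces, the corresponding inequality is due to Szegő [Sz] and Bandle [B], with the area range extended in [LL, PS, CY]. For domains with holes, the sharp results known to me assume constant curvature; see [W, HLT, YZ]. Some size condition is necessary in Theorem 5 when $\kappa>0$ [BLMN]. I do not prove an inequality for all $n$ when $A=0$.

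### Method

As in [MPS], we encode the geometry in a function $G$ of the area enclosed by conformal level curves. Both [MPS] and [CY] use the fact that the lowest eigenvalue in each angular sector decreases when $G$ increases. This fails for higher eigenvalues. For constant $G$, the eigenvalues in the sector of angular order $\alpha$ are $4\pi^2\alpha^2/G+\pi^2j^2G/M^2$, $j\ge0$.

We show instead that lowering $G$ replaces the Green operator $T$ by an average of operators $VTV^*$ with $\|V\|\le1$. This controls all partial traces at once. Holes are handled by circular slit maps, which turn them into null sets that almost every level curve avoids.

Several ingredients come from earlier work. Pointwise comparison of Green kernels, which controls the top eigenvalue, is used in [LLZ]. Majorization for Schur products of matrices is due to Bapat and Sunder [BS]. The formula for a Green function in terms of its diagonal appears in [DH]. Transplanting trial functions to estimate reciprocal sums goes back to Pólya–Schiffer [PoS] and Hersch [H].

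## 2. A one-dimensional majorization theorem

A *profile* is a measurable function $G:(0,M)\to(0,\infty)$ with $1/G$ locally integrable. Let $t_G$ be a primitive of $2\pi/G$. It is a homeomorphism onto an open interval $I_G$. The distances from $t_G(a)$ to the ends of $I_G$, which may be infinite, are
$$\ell_G^-(a)=2\pi\int_0^a\frac1G,\qquad \ell_G^+(a)=2\pi\int_a^M\frac1G .$$

For $\alpha>0$, let $\mathcal H_\alpha$ be $H^1(I_G)$ with squared norm $2\pi\int(|\varphi'|^2+\alpha^2|\varphi|^2)\,dt$. Define the bounded operators
$$E_\alpha:\mathcal H_\alpha\to L^2(0,M),\quad E_\alpha\varphi=\varphi\circ t_G,\qquad T_{G,\alpha}=E_\alpha E_\alpha^*.$$
With the convention $\tanh\infty=1$, put
$$\gamma_G=\frac1{\alpha(\tanh\alpha\ell^-_G+\tanh\alpha\ell_G^+)},\qquad\text{so that}\qquad \frac1{2\alpha}\le\gamma_G\le\frac{\coth(\alpha|I_G|)}\alpha.\tag2$$
Let $\tau_G$ be a primitive of $\pi/(G\gamma_G)$.

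**Lemma 6.** *The operator $T_{G,\alpha}$ is compact, positive and injective. Its kernel is*
$$k_G(a,a')=\frac1{2\pi}\sqrt{\gamma_G(a)\gamma_G(a')}\;e^{-|\tau_G(a)-\tau_G(a')|}.\tag3$$

*Proof.* Write $I_G=(t_-,t_+)$, and regard $\gamma=\gamma_G$ as a function of $t$. Let $u(t)=\cosh\alpha(t-t_-)$, or $e^{\alpha t}$ if $t_-=-\infty$. Let $v(t)=\cosh\alpha(t_+-t)$, or $e^{-\alpha t}$ if $t_+=\infty$. Then $(\log(u/v))'=1/\gamma$, so the constant Wronskian $w=u'v-uv'$ equals $uv/\gamma$.

The Green function of $-d^2/dt^2+\alpha^2$, with Neumann conditions at finite ends, is $g(s,t)=u(s)v(t)/w$ for $s\le t$. Hence $g(t,t)=\gamma(t)$, and for $s\le t$,
$$\frac{g(s,t)}{\sqrt{\gamma(s)\gamma(t)}}=\sqrt{\frac{u(s)v(t)}{v(s)u(t)}}=\exp\Big(-\int_s^t\frac1{2\gamma}\Big).$$
The reproducing kernel of $\mathcal H_\alpha$ is $g/2\pi$. Thus $E_\alpha E_\alpha^*$ has kernel $g(t_G(a),t_G(a'))/2\pi$, which is (3).

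The kernel is bounded, so the operator is compact. The range of $E_\alpha$ is dense because $t_G$ is a homeomorphism, so $E_\alpha E_\alpha^*$ is injective. ∎

For a compact positive operator $T$, let $s_J(T)$ be the sum of its $J$ largest eigenvalues $\lambda_1\ge\dots\ge\lambda_J$. We use Ky Fan's principle in the following form. If $0\le B\le1$ and $\operatorname{tr}B\le J$, then
$$\operatorname{tr}(TB)\le s_J(T).\tag4$$
Moreover, equality forces the range of $B$ to lie in the span $\mathcal E$ of the eigenvectors with eigenvalue at least $\lambda_J$. If $\lambda_J>0$, then $\mathcal E$ is finite-dimensional.

To verify this, take an orthonormal eigenbasis $(e_j)$ and put $\beta_j=\langle Be_j,e_j\rangle\in[0,1]$. Then
$$\sum_j\lambda_j\beta_j\le J\lambda_J+\sum_j(\lambda_j-\lambda_J)\beta_j\le s_J(T)-\sum_{\lambda_j<\lambda_J}(\lambda_J-\lambda_j)\beta_j ,$$
and $\beta_j=0$ implies $Be_j=0$.

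**Proposition 7.** *Let $H\le G$ be profiles on $(0,M)$. For all $\alpha>0$ and $J\ge1$,*
$$s_J(T_{H,\alpha})\le s_J(T_{G,\alpha}).$$
*The inequality is strict unless $H=G$ almost everywhere.*

*Proof.* We omit the index $\alpha$. Since $\ell_H^\pm\ge\ell_G^\pm$, we have $\gamma_H\le\gamma_G$. Therefore $\tau_H'\ge\tau_G'$, with strict inequality where $H<G$. Put
$$\sigma=\tau_H-\tau_G,\qquad \eta=\sqrt{\gamma_H/\gamma_G}.$$
The function $\sigma$ is continuous and nondecreasing, and it is constant only if $H=G$ a.e. Also $\eta\le1$, and $\eta$ is bounded away from zero by (2).

Since $\tau_G$ and $\sigma$ are both nondecreasing, (3) gives
$$k_H(a,a')=\eta(a)\eta(a')\,e^{-|\sigma(a)-\sigma(a')|}\,k_G(a,a').$$
Now $e^{-|x|}=\int_{\mathbb R}e^{i\xi x}\,d\mathbb P(\xi)$, where $d\mathbb P=d\xi/(\pi(1+\xi^2))$ is a probability measure. Let $V_\xi$ be multiplication by $\eta e^{i\xi\sigma}$, an invertible contraction. By Fubini's theorem, in the weak sense,
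$$T_H=\int V_\xi T_GV_\xi^*\,d\mathbb P(\xi).\tag5$$

Let $P$ be the orthogonal projection onto the first $J$ eigenvectors of $T_H$, and put $B_\xi=V_\xi^*PV_\xi$. Then $0\le B_\xi\le1$ and $B_\xi$ has rank $J$. By (4) and (5),
$$s_J(T_H)=\operatorname{tr}(T_HP)=\int\operatorname{tr}(T_GB_\xi)\,d\mathbb P(\xi)\le s_J(T_G).$$

Suppose equality holds. Then for a.e. $\xi$ the range of $B_\xi$ lies in a fixed finite-dimensional space $\mathcal E$. This range contains $e^{-i\xi\sigma}\eta f_1$, where $f_1$ is the first eigenfunction of $T_H$. We may take $f_1>0$, because $k_H>0$.

Hence the functions $e^{-i\xi\sigma}$, for $\xi$ in a set of full measure, span a finite-dimensional space. Distinct exponentials are linearly independent on every nondegenerate interval. So the continuous function $\sigma$ is constant, and $H=G$ a.e. ∎

Identity (5) also gives a remainder. It shows that $\eta^{-1}T_H\eta^{-1}$ is an average of unitary conjugates of $T_G$, so $s_J(T_G)\ge s_J(\eta^{-1}T_H\eta^{-1})$. The latter operator dominates the rank-$J$ operator $\eta^{-1}T_HP\eta^{-1}$. If $(\lambda_j,f_j)$ are the normalized eigenpairs of $T_H$, it follows that
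$$s_J(T_G)\ge\sum_{j\le J}\lambda_j\|f_j/\eta\|^2\ge s_J(T_H)+\lambda_1\int_0^Mf_1^2\Big(\frac{\gamma_G}{\gamma_H}-1\Big)da.\tag6$$

Finally, put $\alpha_m=|m-\nu|>0$ and
$$\mathbf T_G=\bigoplus_{m\in\mathbb Z}T_{G,\alpha_m},\qquad Z_n(G)=s_n(\mathbf T_G).$$
The operator $\mathbf T_G$ is compact, because $\|T_{G,\alpha}\|=O(1/\alpha)$ as $\alpha\to\infty$, by (2) and (3). The number $Z_n(G)$ is the maximum of $\sum_ms_{J_m}(T_{G,\alpha_m})$ over integers $J_m\ge0$ with sum $n$. Apply Proposition 7 with a choice $(J_m)$ that is optimal for $H$. This gives
$$H\le G\ \Longrightarrow\ Z_n(H)\le Z_n(G),\quad\text{strictly unless }H=G\text{ a.e.}\tag7$$

## 3. From surfaces to profiles

A *slit cylinder* is a surface $X=(I\times\mathbb R/2\pi\mathbb Z)\setminus Y$, where $I$ is an open interval and $Y$ is a closed set contained in finitely many circles $\{t=\text{const}\}$. It carries a smooth metric $\rho\,(dt^2+d\theta^2)$ of finite area $M$, and the potential $\nu\,d\theta$.

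Call $t$ *regular* if its circle misses $Y$. Let $a(t)$ be the area of the part of $X$ below level $t$. For regular $t$, define
$$G(a(t))=2\pi a'(t)=2\pi\int_0^{2\pi}\rho(t,\theta)\,d\theta.$$
The inverse of $t\mapsto a(t)$ is continuous and increasing. Off a finite set it is $C^1$, with derivative $2\pi/G$. So $G$ is a profile, and we may take $t_G$ to be this inverse and $I_G=I$.

Let $L(t)$ be the length of the circle at a regular level $t$. The Cauchy–Schwarz inequality gives
$$G(a(t))\ge L(t)^2,\quad\text{with equality if and only if $\rho(t,\cdot)$ is constant.}\tag8$$

Conversely, a continuous profile $G$ defines a rotationally symmetric surface $X_G$ without slits, with $\rho=G/4\pi^2$. Its metric, which need only be continuous, is
$$\frac{da^2}{G(a)}+\frac{G(a)}{4\pi^2}\,d\theta^2.$$
Where $G$ is smooth, its curvature is $-G''/2$.

**Proposition 8.** *A slit cylinder $X$ with profile $G$ satisfies $S_n(X)\ge Z_n(G)$. For a continuous profile $G$, the eigenvalues of $\mathbf T_G$ are the numbers $1/\mu_k(X_G)$. In particular, $S_n(X_G)=Z_n(G)$.*

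*Proof.* The form $Q$ is conformally invariant and $Y$ is a null set. Hence, for $u=\varphi(t)e^{im\theta}$ with $\varphi\in H^1(I)$,
$$Q(u)=\|\varphi\|^2_{\mathcal H_{\alpha_m}},\qquad \|u\|^2_{L^2(X)}=\|E_{\alpha_m}\varphi\|^2.$$
Such functions with different $m$ are $Q$-orthogonal.

Choose orthonormal eigenvectors $f_1,\dots,f_n$ for the $n$ largest eigenvalues $\lambda_k$ of $\mathbf T_G$, with each $f_k$ in a single summand $m_k$. Put
$$u_k=\lambda_k^{-1/2}\,(E_{\alpha_{m_k}}^*f_k)(t)\,e^{im_k\theta}.$$
These functions are $Q$-orthonormal, and $\|u_k\|^2_{L^2(X)}=\lambda_k$.

Let $\beta_1\ge\dots\ge\beta_n$ be the eigenvalues of their $L^2(X)$ Gram matrix. The min–max principle gives $1/\mu_k\ge\beta_k$. Summing, $S_n(X)\ge\sum\beta_k=\sum\lambda_k=Z_n(G)$.

On $X_G$ the Fourier modes are also orthogonal in $L^2$. Fourier expansion therefore identifies $(H^1_A,Q)$ with $\bigoplus_m\mathcal H_{\alpha_m}$, and its inclusion $\iota$ into $L^2$ with $\bigoplus_mE_{\alpha_m}$. The inverse of the magnetic Laplacian is $\iota\iota^*=\mathbf T_G$. ∎

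## 4. Proof of Theorem 1

Put $h(x)=x(4\pi-\kappa x)$. We use two classical theorems.

**Bol's inequality** [BZ, §2]. A smooth Riemannian disc with $K\le\kappa$, area $x$ and boundary length $L$ satisfies $L^2\ge h(x)$. Geodesic discs of constant curvature $\kappa$ give equality.

**Koebe's slit mapping theorems** [C, Ch. 15]. Consider a plane domain bounded by finitely many disjoint Jordan curves.

- It maps conformally onto the unit disc minus disjoint closed proper arcs of circles centred at $0$. One may prescribe the point sent to $0$ and the boundary curve that corresponds to the unit circle.
- If it has at least two boundary curves, it also maps conformally onto an annulus $\{r<|w|<1\}$ minus such arcs. One may prescribe the two curves that correspond to the boundary circles.

Identify $\operatorname{int}D$ conformally with the unit disc. We obtain a conformal map $F$ from $\Omega$ onto $\{r<|w|<1\}$ minus $N$ concentric arcs. Here $\partial D$ corresponds to the unit circle, $B_0$ to $\{|w|\le r\}$, and $B_1,\dots,B_N$ to the arcs. If $B_0$ is a point, then $r=0$.

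Write $F=e^{t+i\theta}$. The form $d\theta$ has period $2\pi$ around $B_0$ and period $0$ around each other $B_j$. So $A-\nu\,d\theta$ is exact on $\Omega$, and we may treat $\Omega$ as a slit cylinder. Let $G$ be its profile.

For regular $t$, the level set $\{\log|F|=t\}$ is a smooth Jordan curve, which bounds a disc $D_t\subset D$. The part of $\Omega$ above this level accumulates at $\partial D$, so it lies outside $D_t$. The part below the level lies inside, and so does $B_0$. For $j\ge1$, the hole $B_j$ lies inside exactly when its slit lies below the level. Thus
$$|D_t|=b+a(t)+e(t),$$
where $e(t)\ge0$ is the total area of the enclosed holes $B_j$ with $j\ge1$. By (1),
$$h(|D_t|)-h(b+a(t))=e(t)\big[4\pi-\kappa(|D_t|+b+a(t))\big]\ge0.\tag9$$
The inequality is strict whenever $e(t)>0$. If $N\ge1$, this is the case for all $t$ near $0$.

Let $H(a)=h(b+a)$. This is positive on $(0,M)$ by (1), and $X_H=\Omega^\star$. By (8), Bol's inequality and (9),
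$$G(a(t))\ge L(t)^2\ge h(|D_t|)\ge H(a(t)).$$
Proposition 8 and (7) now give
$$S_n(\Omega)\ge Z_n(G)\ge Z_n(H)=S_n(\Omega^\star).$$

If equality holds for some $n$, then $G=H$ a.e. by (7). Hence $N=0$ by the strictness in (9), and $\rho$ is independent of $\theta$ by (8). So $\Omega$ is isometric to $X_H=\Omega^\star$. The converse follows from gauge invariance. ∎

## 5. Proof of Theorem 2

Now $h(x)=x(4\pi-x)$. In case (a), the surface is a cylinder without slits, as in Section 4. In case (b), uniformization identifies $\Sigma$ minus its poles with $\mathbb R\times\mathbb R/2\pi\mathbb Z$. Each level circle then bounds two discs, of areas $a$ and $M-a$.

In both cases the profile $G$ is smooth and positive. By (8) and Bol's inequality, $G\ge L^2\ge H$, where
$$H(a)=\max\{h(a),0\}\ \text{ in (a)},\qquad H(a)=\max\{h(a),h(M-a),0\}\ \text{ in (b)}.$$
Note that $h(a)-h(M-a)=(M-2a)(M-4\pi)\ge0$ for $a\le M/2$.

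Each component of $\{H>0\}$ defines a rotationally symmetric surface. The disjoint union $X^\star$ of these surfaces is $\mathbf S$ in (a) and $\Sigma_M$ in (b). Since $H$ may vanish, we need a limiting argument.

**Claim.** *If profiles $H_\varepsilon\ge H$ converge pointwise to $H$ as $\varepsilon\to0$, then $Z_n(H_\varepsilon)\to S_n(X^\star)$.*

For every $a\in(0,M)$, both $\int_0^a1/H$ and $\int_a^M1/H$ are infinite. By Fatou's lemma, $\gamma_{H_\varepsilon}\to1/(2\alpha)$ pointwise and $|I_{H_\varepsilon}|\to\infty$.

The functions $\pi/(H_\varepsilon\gamma_{H_\varepsilon})$ are at most $2\pi\alpha/H$ and converge to it pointwise. By Fatou's lemma again, their integrals over any interval converge in $[0,\infty]$. Thus
$$k_{H_\varepsilon}(a,a')\to\frac1{4\pi\alpha}\exp\Big(-2\pi\alpha\Big|\int_a^{a'}\frac1H\Big|\Big).$$
For small $\varepsilon$, (2) bounds the kernel in sector $m$ by $C/\alpha_m$, with $C$ independent of $m$ and $\varepsilon$. So each summand converges in Hilbert–Schmidt norm, and $\mathbf T_{H_\varepsilon}$ converges in operator norm.

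Off the diagonal, the limit kernel vanishes unless $a$ and $a'$ lie in the same component of $\{H>0\}$. On each such component it is the kernel (3) of that component. The claim follows from Proposition 8.

**The inequalities.** Suppose $G\ne H$, and take $H_\varepsilon=H+\varepsilon(G-H)$. By Proposition 8, (7) and the claim,
$$S_n\ge Z_n(G)>Z_n(H_{1/2})\ge\lim_{\varepsilon\to0}Z_n(H_\varepsilon)=S_n(X^\star).$$
In (a) we always have $G\ne H$, because $\ell^+_G$ is finite. In (b), $H$ is smooth and positive only when $M=4\pi$. So $G=H$ forces $M=4\pi$, and then $\Sigma=\mathbf S$ by (8).

**Sharpness.** For small $\varepsilon>0$, consider
$$\max\{h(a),\varepsilon a\}\ \text{ in (a)},\qquad\max\{h(a),h(M-a),\varepsilon a(M-a)\}\ \text{ in (b)}.$$
Adding $a^2$ gives a convex function with finitely many corners. Smooth it from above in shrinking neighbourhoods of the corners, preserving convexity, and subtract $a^2$ again. This gives smooth profiles $H_\varepsilon\ge H$ with $H_\varepsilon''\ge-2$ and $H_\varepsilon\to H$.

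The surface $X_{H_\varepsilon}$ has area $M$ and curvature at most $1$. It is round near its poles, so it closes up to a smooth disc in (a) and a smooth sphere in (b). By Proposition 8 and the claim, $S_n(X_{H_\varepsilon})\to S_n(X^\star)$. ∎

**Comparison with earlier bounds.** Let $0<\nu\le\frac12$ and $4\pi<M<8\pi$. The two caps of $\Sigma_M$ have radius $r_0\in(\pi/2,\pi)$. The function $\sin^\alpha r$ solves the radial equation of order $\alpha$ with eigenvalue $\alpha(\alpha+1)$, and its derivative at $r_0$ is negative. Integration by parts shows that its even extension to $\Sigma_M$ has Rayleigh quotient less than $\alpha(\alpha+1)$.

Taking $\alpha=\nu$ and $\alpha=1-\nu$ gives $S_n(\Sigma_M)>S_n(\mathbf S)$ for $n=1,2$. The bounds of [MPS] and [CY] are $S_1(\mathbf S)$ and $S_2(\mathbf S)$.

## 6. Proofs of Corollary 3 and Theorem 4

*Proof of Corollary 3.* Put $x_k=1/\mu_k$, $y_k=1/\mu_k^\star$ and $d_k=\sum_{j\le k}(x_j-y_j)\ge0$. Let $c_k$ be the right derivative of $\Phi$ at $y_k$, so that $c_1\ge c_2\ge\dots\ge0$. Convexity and summation by parts give
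$$\sum_{k\le n}\big(\Phi(x_k)-\Phi(y_k)\big)\ge\sum_{k\le n}c_k(x_k-y_k)=c_nd_n+\sum_{k<n}(c_k-c_{k+1})d_k\ge0.$$
For the last assertion, take $\Phi(x)=x^s$ and let $n\to\infty$. ∎

*Proof of Theorem 4.* We may assume $0<\nu\le\frac12$. Here $H(a)=4\pi a$. The norm of $\mathcal H_\alpha$ increases with $\alpha$, so the top eigenvalue $\lambda$ of $\mathbf T_H$ occurs in the sector $\alpha=\nu$. Let $f>0$ be the corresponding normalized eigenfunction. Using (6) in this sector and Proposition 7 in the others, we get
$$S_n(\Omega)-S_n(\Omega^\star)\ge\lambda\int_0^Mf^2\Big(\frac{\gamma_G}{\gamma_H}-1\Big)da.\tag{10}$$

Put $x=a/M=e^{-2\ell_H^+(a)}$ and $y=e^{-2\ell^+_G(a)}\in[x,1]$. Since $\ell^-_G=\ell_H^-=\infty$, formula (2) gives
$$\frac{\gamma_G}{\gamma_H}-1=\frac{y^\nu-x^\nu}{1+x^\nu}\ge\frac\nu2(y-x).$$

Write $F^{-1}(w)=\sum_{k\ge0}c_kw^k$, so that $|c_1|=R$, and set $\delta=1-\pi R^2/M\in[0,1)$. The curve $\{|F|^2=y\}$ encloses area $a$. Therefore
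$$x=\frac\pi M\sum_{k\ge1}k|c_k|^2y^k\le q(y),\qquad q(y):=(1-\delta)y+\delta y^2.$$
Since $q'\le2$ on $[0,1]$,
$$2(y-x)\ge q(y)-q(x)\ge x-q(x)=\delta x(1-x).$$

The trial function $x^{\nu/2}$ gives $\lambda\ge M/(2\pi\nu(1+\nu))\ge M/(3\pi\nu)$.

The function $f$ is a multiple of $J_\nu(j\sqrt x)$, where $j$ is the first positive zero of $J_\nu'$. It is increasing, so $f(M)^2\ge1/M$. Also $f/x^{\nu/2}$ is decreasing, because $(s^{-\nu}J_\nu(s))'=-s^{-\nu}J_{\nu+1}(s)<0$ on $(0,j)$. Hence $f^2\ge x^\nu/M\ge\sqrt x/M$.

The right side of (10) is therefore at least
$$\frac M{3\pi\nu}\cdot\frac{\nu\delta}4\int_0^1x^{3/2}(1-x)\,dx=\frac{M\delta}{105\pi}.\qquad∎$$

## 7. Proof of Theorem 5

We follow Szegő's centring argument, with Riemann maps replaced by slit maps. The centre must be allowed to pass through the holes.

Put $M=|\Omega|$. The hypothesis gives $\kappa M<2\pi$. Parametrize $\Omega^\star$ conformally by the unit disc $\mathbb D$, with its centre at $0$. The eigenspace of $\mu_2(\Omega^\star)$ is then spanned by the real and imaginary parts of
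$$\Psi(w)=v(|w|)\,w/|w|,$$
where $v(0)=0$ and $v$ is strictly increasing on $[0,1]$; see [B] or [LLZ, §2.2]. We also identify $\operatorname{int}D$ conformally with $\mathbb D$.

**Step 1: a continuous family of slit maps.** Let $g(z,p)$ be the Dirichlet Green function of $\Omega$, with singularity $-\log|z-p|$. Set $g(z,p)=0$ for $p\in\overline{\mathbb D}\setminus\Omega$. Let $\omega_j$ be the harmonic measure of $\partial B_j$, extended to $\overline{\mathbb D}$ by its constant boundary values.

The matrix $C_{ij}=\int_\Omega\nabla\omega_i\cdot\nabla\omega_j$, for $1\le i,j\le N$, is positive definite. For $z\in\Omega$ and $p\in\overline{\mathbb D}$, define
$$U_p(z)=-g(z,p)-2\pi\sum_{i,j}(C^{-1})_{ij}\,\omega_i(z)\,\omega_j(p),\qquad m_p(z)=\frac{z-p}{1-\bar pz}.$$

Consider conjugate periods along a positively oriented loop close to $\partial B_k$. The period of $\omega_i$ is $-C_{ik}$. For $p\in\Omega$, the period of $g(\cdot,p)$ is $2\pi\omega_k(p)$. So $U_p$ has period $2\pi$ if $p\in B_k$, and $0$ otherwise. The same is true of $\log|m_p|$.

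Consequently $U_p-\log|m_p|$ is harmonic on $\Omega$, since the singularities cancel, and it has no periods. It is the real part of a holomorphic function $\phi_p$, which we normalize by $\operatorname{Im}\phi_p(z_*)=0$ at a fixed point $z_*\in\Omega$. Put
$$F_p=m_pe^{\phi_p},\qquad\text{so that}\quad\log|F_p|=U_p.$$

If $|p|=1$, then $F_p\equiv-p$. If $|p|<1$, then $F_p$ is a rotation of the slit map $F$ of Section 4. The role of $B_0$ is played by $\{p\}$ when $p\in\Omega$, and by $B_k$ when $p\in B_k$. Indeed, $U_p-\log|F|$ is harmonic, vanishes on $\partial\mathbb D$, and is constant with zero period on each $\partial B_j$. By Green's formula its Dirichlet integral is zero, so it vanishes.

The function $(z,p)\mapsto U_p(z)-\log|m_p(z)|$ is continuous on $\Omega\times\overline{\mathbb D}$. This holds because the regular part of $g$ is continuous, and $g(z,p)\to0$ locally uniformly in $z$ as $p\to\partial\Omega$. By interior estimates for harmonic functions, $\phi_p(z)$, and hence $F_p(z)$, is continuous in $p$ for each $z$.

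**Step 2: centring.** Using the Riemannian area measure, define
$$V(p)=\int_\Omega\Psi\circ F_p.$$
By dominated convergence, $V$ is continuous on $\overline{\mathbb D}$. On the unit circle, $V(p)=-Mv(1)p$, which has degree one. So $V(p)=0$ for some $p\in\mathbb D$. Fix this $p$ and write $F=F_p$.

**Step 3: the estimate.** The real functions $u_1,u_2$ defined by $u_1+iu_2=\Psi\circ F$ have mean zero. Up to a null set, $F(\Omega)$ is $\mathbb D$ or a concentric annulus in $\mathbb D$. So $u_1$ and $u_2$ are Dirichlet-orthogonal and have equal positive energies, at most $e^\star=\int_{\mathbb D}|\nabla\operatorname{Re}\Psi|^2$. The Gram matrix argument of Proposition 8, applied to functions of mean zero, gives
$$\frac1{\mu_2(\Omega)}+\frac1{\mu_3(\Omega)}\ge\frac1{e^\star}\int_\Omega v(|F|)^2=\frac1{e^\star}\int_0^Mv\big(e^{-\ell_G^+(a)}\big)^2da,$$
where $G$ is the profile associated with $F$.

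As in Section 4, $G(a(t))\ge h(|D_t|)$. Moreover $h(|D_t|)\ge h(a(t))$, since $|D_t|\ge a(t)$ and $\kappa(|D_t|+a(t))<4\pi$. This inequality is strict for $t$ near $0$, because $D_t$ then contains the holes.

Hence $\ell_G^+<\ell_h^+$ on $(0,M)$. Since $v$ is strictly increasing,
$$\int_0^Mv\big(e^{-\ell_G^+}\big)^2da>\int_0^Mv\big(e^{-\ell_h^+}\big)^2da=\int_{\Omega^\star}|\Psi|^2=\frac{2e^\star}{\mu_2(\Omega^\star)}.\qquad∎$$
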